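\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand\N{{\mathbb N}}
\newcommand\R{{\mathbb R}}
\newcommand\Cc{{\mathbb C}}
\newcommand\E{{\mathbb E}}
\newcommand\Pp{{\mathbb P}}
\def\JJJ{{\mathscr J}}
\def\eps{{\varepsilon}}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}

\begin{document}

\title[Stability for the kinetic FitzHugh-Nagumo equation]
{A short proof of exponential stability for the kinetic FitzHugh-Nagumo equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mischler, Qui\~ninao and Touboul proved that the kinetic FitzHugh-Nagumo
equation with small connectivity has a unique stationary solution, and that
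this solution is exponentially stable in a weighted $L^2$ space. We give a
short, self-contained proof, based on one moment estimate and one Girsanov
identity. For real shifts the identity gives mixing, and for imaginary shifts
it gives regularity. No spectral theory, hypoelliptic energy estimate or strong
maximum principle is needed. The proof also removes the regularity and
closeness assumptions on the initial datum.
\end{abstract}

\maketitle

\tableofcontents

\textbf{Keywords}: FitzHugh-Nagumo model, McKean-Vlasov equation, exponential
stability, Girsanov transform.

\smallskip

\textbf{AMS Subject Classification}: 35B40, 35Q84, 35Q92, 60H10.

\section{Introduction}

This paper concerns the long-time behaviour of a mean-field model for a large
network of noisy neurons. Following FitzHugh and Nagumo~\cite{Fi,NAY}, each cell
is described by a voltage $v$ and an adaptation variable $x$. When the cells
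communicate through electrical synapses and their number tends to infinity,
their probability density $f=f_t(x,v)$ is governed by the equation
\begin{align}
\label{eq:FhN}
&\partial_t f=Q_\eps[\JJJ(f)]\,f\quad\text{on }(0,\infty)\times\R^2,
\qquad \JJJ(f):=\int_{\R^2}v\,f\,dxdv,\\
&Q_\eps[j]\,f:=\partial_x(Af)+\partial_v\big(B_\eps(j)f\big)+\partial^2_{vv}f,\\
&A:=ax-bv,\qquad B_\eps(j):=v(v-\lambda)(v-1)+x-\eps(v-j)+I_0.
\end{align}
Here $a,b>0$ and $\lambda,I_0\in\R$ are fixed, and $\eps\ge0$ measures the
connectivity. The diffusion acts on one variable only, the drift is cubic and
is not a gradient, and no formula for the stationary solutions is available.

Mischler, Qui\~ninao and Touboul~\cite[Theorem 2.4]{MQT} showed that for small
$\eps$ the stationary solution is unique and exponentially stable. Our purpose
is to give a simpler proof of that theorem. The idea is to add a deterministic
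polynomial path to the trajectory of one neuron, which changes its law by an
explicit density. Moving the starting point shows that any two transition
probabilities overlap. Moving the end point by an imaginary vector shows that
their Fourier transforms decay exponentially. Both facts hold uniformly in the
mean voltage, so that the nonlinear problem reduces to Gronwall's lemma.

\subsection{Overview of earlier work}

The proof in~\cite{MQT} begins with estimates in twisted Sobolev norms and with
a hypoelliptic regularisation estimate of H\'erau type. A semigroup
factorisation, a strong maximum principle and an abstract Krein-Rutman theorem
then give a spectral gap for $\eps=0$, which is carried over to small $\eps$ by
perturbing resolvents and spectral projections. For the linear equation
$\eps=0$, Cao~\cite{Cao} obtained a constructive rate by using Harris' theorem in
place of the Krein-Rutman theorem. That proof still requires a H\'erau-type
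functional, Nash's inequality and a lemma on the spreading of positivity.
Colombani and Le Bris~\cite{CLB} used a reflection coupling to prove propagation
of chaos, uniformly in time, for weakly interacting FitzHugh-Nagumo neurons.
Their estimates are in Wasserstein distances and do not give $L^2$ bounds on
the density. None of these results is used below.

We do borrow several ideas, and prove what we need of them. Coupling by change
of measure is due to Arnaudon, Thalmaier and Wang~\cite{ATW}. For kinetic
equations, the shift of the starting point is that of Guillin and
Wang~\cite{GW}, and the shift of the end point is that of Wang~\cite{Wang}.
Lemma~\ref{lem:overlap} is a variant of the Bretagnolle-Huber
inequality~\cite{BH}. Lemma~\ref{lem:smooth} applies to Wang's identity the
complex translation familiar from the Paley-Wiener theorem.
Lemma~\ref{lem:Harris} follows the proof of Harris' theorem by Hairer and
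Mattingly~\cite{HM}. Finally, it is common to treat a mean field as an external
input and to close the argument with a Volterra equation or inequality; see for
instance~\cite{CTV,HWX}. Our contribution is to show that a single estimate,
\eqref{eq:exp}, and a single identity, \eqref{eq:shift}, replace all of the
hypoelliptic and spectral analysis.

\subsection{Organization of the paper}

The results are stated in Section~\ref{sec:summary}. Section~\ref{sec:evol}
contains the moment estimate and the well-posedness of~\eqref{eq:FhN}. In
Section~\ref{sec:linear} we prove regularisation and decay when the mean voltage
is prescribed. Section~\ref{sec:stab} deduces the existence, uniqueness and
stability of the stationary solution, and Section~\ref{sec:beyond} comments on
larger connectivities.

\section{Summary of the main results}\label{sec:summary}

\subsection{Functional spaces and norms}

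We write $z=(x,v)$ and $M:=1+|z|^2/2$. An \emph{exponential weight} is a function
$$
m=e^{\kappa(M-1)},\qquad\kappa>0,
$$
and $m_1$ is the one with $\kappa=1$. For a weight $\omega$ we set
$\|f\|_{L^p(\omega)}:=\|f\omega\|_{L^p}$. The space $H^k(\omega)$ consists of the
functions whose derivatives of order at most $k$ belong to $L^2(\omega)$. By the
Cauchy-Schwarz inequality, the embeddings
\begin{equation}\label{eq:embed}
L^2(m)\subset L^1(m^{1/2})\subset L^1(M^2)
\end{equation}
are continuous, and $\JJJ$ is a bounded linear form on each of these spaces. We
denote by $\Pp(\R^2)$ the set of probability densities, and by
$$
Q^*_\eps[j]\,\varphi:=-A\,\partial_x\varphi-B_\eps(j)\,\partial_v\varphi
+\partial^2_{vv}\varphi
$$
the formal adjoint of $Q_\eps[j]$.

\subsection{Main results}

\begin{defin}\label{def:weak}
A weak solution of~\eqref{eq:FhN} is a curve of probability densities
$f\in C([0,\infty);L^1(M^2))$ such that, for all $\varphi\in C_c^\infty(\R^2)$
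and $t\ge0$,
$$
\int\varphi f_t=\int\varphi f_0+\int_0^t\!\!\int f_s\,Q_\eps^*[\JJJ(f_s)]\varphi\,ds.
$$
A stationary solution is a weak solution that does not depend on time.
\end{defin}

Allowing time-dependent test functions, as in~\cite{MQT}, gives the same notion.
Linear equations will be understood in the same weak sense, without conditions
on the sign or the mass. The first two statements provide the objects that
appear in the main theorem.

\begin{theo}\label{th:wp}
Let $0\le\eps\le\eps_0$. Every $f_0\in L^1(M^2)\cap\Pp(\R^2)$ is the initial datum
of a unique weak solution, and
\begin{equation}\label{eq:moment}
\tfrac12\JJJ(f_t)^2\le\|f_t\|_{L^1(M)}\le e^{-at}\|f_0\|_{L^1(M)}+(1-e^{-at})\,C_0,
\end{equation}
where $C_0$ depends only on $a,b,\lambda,I_0,\eps_0$.
\end{theo}

\begin{theo}\label{th:stat}
A stationary solution exists for every $\eps\ge0$. For $\eps=0$ it is unique, and
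we call it $G_0$. Given $\eps_0>0$, $k\in\N$ and an exponential weight $m$, there
is a constant $C$ such that all stationary solutions $G$ with $\eps\le\eps_0$
satisfy
$$
\|G\|_{H^k(m)}\le C,\qquad\|G-G_0\|_{L^2(m)}\le C\eps.
$$
\end{theo}

\begin{theo}[Main theorem]\label{th:main}
There are $\eps^*>0$ and $\alpha^*<0$, depending only on $a,b,\lambda,I_0$, with
the following property. For $\eps\in[0,\eps^*)$, equation~\eqref{eq:FhN} has
exactly one stationary solution $G$. For every exponential weight $m$ and every
$f_0\in L^2(m)\cap\Pp(\R^2)$,
\begin{equation}\label{eq:main}
\|f_t-G\|_{L^2(m)}\le C\,e^{\alpha^*t}\,\|f_0-G\|_{L^2(m)},\qquad\forall\,t\ge0,
\end{equation}
where $C$ depends only on $a,b,\lambda,I_0$, on $m$, and on an upper bound for
$\|f_0\|_{L^1(M)}$.
\end{theo}

In~\cite[Theorem 2.4]{MQT}, exponential convergence in $L^2(m)$ is obtained for
$f_0\in H^1(m)\cap\Pp(\R^2)$ with $\|f_0-G\|_{H^1(m)}\le\eta^*(\eps)$, where
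$\eta^*(\eps)\to\infty$ as $\eps\to0$. Theorem~\ref{th:main} contains that
statement, with any choice of $\eta^*$. Likewise, Theorem~\ref{th:stat}
contains~\cite[Theorem 2.3]{MQT}. The further estimates on the evolution listed
in~\cite[Theorem 2.2]{MQT}, notably the propagation of Sobolev norms, are not
needed here and we do not reprove them.

\subsection{Other notations and classical tools}

An \emph{input} is a bounded continuous function $j:[0,\infty)\to\R$. In the
statements on the linear equation we fix $\eps_0,\ell>0$ and assume that
\begin{equation}\label{eq:conv}
0\le\eps\le\eps_0,\qquad\sup_{t\ge0}|j_t|\le\ell.
\end{equation}
Constants may depend on $a,b,\lambda,I_0,\eps_0,\ell$ and on the weights and
numbers fixed in each statement. They are always uniform in $\eps$, in $j$ and in
the initial time. We abbreviate $B_\eps(j_t)$, $Q_\eps[j_t]$, $Q^*_\eps[j_t]$ to
$B$, $Q$, $Q^*$. We put $\chi_n:=\chi(\cdot/n)$, where
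$\chi\in C_c^\infty(\R^2;[0,1])$ equals $1$ near the origin.

Besides It\^o's formula, we use two classical results.

\smallskip\noindent
\emph{Girsanov's theorem} \cite[Section 3.5]{KS}. Let $W$ be a real Brownian
motion, let $u$ be a real continuous adapted process, and set
\begin{equation}\label{eq:R}
R(u):=\exp\Big(-\int_0^1u_t\,dW_t-\frac12\int_0^1u_t^2\,dt\Big).
\end{equation}
Then $\E R(u)\le1$. If $\E\exp(\frac12\int_0^1u_t^2\,dt)<\infty$, then
$\E R(u)=1$, and $W_t+\int_0^tu_s\,ds$ is a Brownian motion on $[0,1]$ under the
probability with density $R(u)$.

\smallskip\noindent
\emph{Friedrichs' commutator lemma} \cite[Lemma II.1]{DL}. If $F$ is a smooth
vector field on $\R^2$, $(\rho_k)$ is a standard sequence of mollifiers in $z$,
and $g\in L^\infty(0,T;L^1)$, then
$\rho_k*\Div(Fg)-\Div(F\,(\rho_k*g))\to0$ in $L^1(0,T;L^1_{\rm loc})$.

\section{Analysis of the evolution equation}\label{sec:evol}

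A single neuron $Z=(X,V)$ that receives the input $j$ obeys
\begin{equation}\label{eq:SDE}
dZ_t=F_{j_t}(Z_t)\,dt+(0,\sqrt2)\,dW_t,\qquad Z_s=z,\qquad F_j:=-(A,B_\eps(j)).
\end{equation}
Its generator is $Q^*$, and we write $\E_z$ to indicate the starting point.
Since $\partial_vB$ is bounded below, there is a constant $L$ such that
\begin{equation}\label{eq:onesided}
\big(F_j(z)-F_{j'}(z')\big)\cdot(z-z')\le L|z-z'|^2+\eps|j-j'|\,|z-z'|.
\end{equation}
For each continuous path $W$, \eqref{eq:SDE} is an ordinary differential equation
for $Z-(0,\sqrt2)W$, whose solutions exist for all $t\ge s$
by~\eqref{eq:onesided}. The flow $\Phi=\Phi_{s,t}:z\mapsto Z_t$ is thus a
diffeomorphism onto an open set. By Liouville's formula, its Jacobian is
$$
D=\exp\Big(-\int_s^t(a+\partial_vB)(Z_\tau)\,d\tau\Big).
$$
The flow transports $h\in L^1$ to the function $h^\Phi$ equal to
$(h/D)\circ\Phi^{-1}$ on the range of $\Phi$ and to $0$ elsewhere. We define
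$$
P_{s,t}h:=\E\,h^{\Phi},\qquad\text{so that}\qquad
\int\varphi\,P_{s,t}h=\int h(z)\,\E_z\varphi(Z_t)\,dz.
$$
These operators preserve positivity and mass, and are therefore contractions of
$L^1$. They satisfy $P_{\tau,t}P_{s,\tau}=P_{s,t}$ for $s\le\tau\le t$. By It\^o's
formula, $g_t=P_{s,t}h$ solves $\partial_tg=Qg$ with $g_s=h$.

\subsection{A priori bounds}

A direct computation gives
$$
Q^*_\eps[j]M=1-ax^2+(b-1)xv-v^2(v-\lambda)(v-1)+\eps v^2-\eps jv-I_0v.
$$
By Young's inequality, there is $K_0>0$, depending only on
$a,b,\lambda,I_0,\eps_0$, such that
\begin{equation}\label{eq:lyap}
Q^*_\eps[j]M\le K_0+j^2-aM-\tfrac12v^4,\qquad\forall\,j\in\R.
\end{equation}

\begin{lem}\label{lem:exp}
Let $T>0$ and $m=e^{\kappa(M-1)}$. For $0\le t-s\le T$,
\begin{equation}\label{eq:exp}
\E_z\Big[m(Z_t)^{\exp(a(t-s))}\,
\exp\Big(\frac\kappa4\int_s^tV_\tau^4\,d\tau\Big)\Big]\le C\,m(z).
\end{equation}
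\end{lem}

\begin{proof}
Put $\kappa_t:=\kappa e^{a(t-s)}$ and $\omega_t:=e^{\kappa_t(M-1)}$.
By~\eqref{eq:lyap}, for $t\in[s,s+T]$,
\begin{align*}
\frac{(\partial_t+Q^*)\,\omega_t}{\omega_t}
&=a\kappa_t(M-1)+\kappa_tQ^*M+\kappa_t^2v^2\\
&\le\kappa_t(K_0+\ell^2)+\kappa_t^2v^2-\frac{\kappa_t}2v^4
\le C-\frac\kappa4v^4.
\end{align*}
Hence $\omega_t(Z_t)\exp\int_s^t(\frac\kappa4V_\tau^4-C)\,d\tau$ is a nonnegative
local supermartingale. By Fatou's lemma, its expectation is at most its initial
value $m(z)$.
\end{proof}

\begin{cor}\label{cor:bounds}
Let $T>0$ and let $m$ be an exponential weight. For $0\le t-s\le T$,
\begin{align}
\label{eq:gain}
\|P_{s,t}h\|_{L^1(m^{\exp(a(t-s))})}&\le C\,\|h\|_{L^1(m)},\\
\label{eq:L2}
\|P_{s,t}h\|_{L^2(m)}&\le C\,\|h\|_{L^2(m)}.
\end{align}
Moreover, $(s,t,h)\mapsto P_{s,t}h$ is continuous for the norm of $L^1(M^2)$.
\end{cor}

\begin{proof}
Integrating~\eqref{eq:exp} against $|h|$ gives~\eqref{eq:gain}. Next, Jensen's
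inequality and a change of variables give
$$
\|P_{s,t}h\|^2_{L^2(m)}\le\E\,\|h^\Phi\|^2_{L^2(m)}
=\int h(z)^2\,\E_z\big[m(Z_t)^2/D\big]\,dz.
$$
As $\partial_vB$ is a quadratic polynomial in $v$, we have
$1/D\le C\exp(\frac\kappa2\int_s^tV_\tau^4\,d\tau)$. So~\eqref{eq:L2} follows
from~\eqref{eq:exp} for the weight $m^2$.

Finally, $Q^*M^2=2M\,Q^*M+2v^2\le CM^2$, so the same supermartingale argument
bounds $P_{s,t}$ on $L^1(M^2)$. It is then enough to prove continuity in $(s,t)$
for $h\in C_c(\R^2)$. For each path $W$, the function $h^\Phi$ is continuous in
$(s,t,z)$, and its support stays bounded for bounded times. Since
$\|h^\Phi\|_{L^1}=\|h\|_{L^1}$, dominated convergence shows that $P_{s,t}h$ is
continuous in $L^1$. By~\eqref{eq:gain}, it is continuous in $L^1(M^2)$ as well.
\end{proof}

\subsection{Existence and uniqueness of the solution}

\begin{lem}\label{lem:duhamel}
If $g,\psi\in C([0,\infty);L^1(M^2))$ satisfy $\partial_tg=Qg+\psi$, then
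\begin{equation}\label{eq:duhamel}
g_t=P_{0,t}\,g_0+\int_0^tP_{s,t}\,\psi_s\,ds.
\end{equation}
\end{lem}

\begin{proof}
The right-hand side solves the same equation in the same class, so we may assume
that $g_0=0$ and $\psi=0$. By Friedrichs' lemma, $g^k:=\rho_k*g$ satisfies
$\partial_tg^k=Qg^k+r^k$ with $r^k\to0$ in $L^1(0,T;L^1_{\rm loc})$ for every $T$.
(The term $\eps j_t\partial_v$ commutes with the convolution.) As $g^k$ is smooth
in $z$, we have $\partial_t|g^k|\le Q|g^k|+|r^k|$ in the sense of distributions.
Testing against $\chi_n$ and letting $k\to\infty$, we get
$$
\int|g_t|\,\chi_n\le\int_0^t\!\!\int|g_s|\,Q^*\chi_n\,ds
\le\frac Cn\int_0^t\|g_s\|_{L^1(M^2)}\,ds.
$$
Letting $n\to\infty$ gives $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:wp}]
Let $f$ be a weak solution. On bounded time intervals,
$|Q^*(M\chi_n)|\le CM^2$ uniformly in $n$, so $M$ may be used as a test function.
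From~\eqref{eq:lyap} and
$\JJJ(f_t)^2\le\int v^2f_t\le\frac12+\frac12\int v^4f_t$, we get
$$
\frac d{dt}\int Mf_t\le K_0+\frac12-a\int Mf_t.
$$
This proves~\eqref{eq:moment}, with $C_0=(K_0+\frac12)/a$.

By Lemma~\ref{lem:duhamel}, the weak solutions are exactly the curves
$P_{0,t}f_0$ whose input $j$ is a fixed point of the map
$(\Gamma j)_t:=\JJJ(P_{0,t}f_0)$. We solve~\eqref{eq:SDE} for two inputs, with the
same $z$ and the same $W$, and deduce from~\eqref{eq:onesided} that
$$
|(\Gamma j)_t-(\Gamma j')_t|\le\eps\int_0^te^{L(t-s)}|j_s-j'_s|\,ds.
$$
For each $T$, some iterate of $\Gamma$ is therefore a strict contraction of
$C([0,T])$, and $\Gamma$ has exactly one fixed point.
\end{proof}

\section{The linear equation with a prescribed input}\label{sec:linear}

In this section we show that $P_{s,t}$ regularises, and that it decays
exponentially on functions of zero mass. Since~\eqref{eq:conv} is invariant under
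time translation, whatever we prove on $[0,1]$ holds on each interval $[s,s+1]$
with the same constants. We denote by $\mu_z$ the law of $Z_1$ when $Z_0=z$.

\subsection{Real and imaginary shifts of a trajectory}

Let $y_0=(x_0,v_0)$ and $y_1=(x_1,v_1)$ belong to $\Cc^2$. Let $p$ be the
polynomial of degree at most three with
$$
p(0)=x_0,\quad p'(0)=-A(y_0),\quad p(1)=x_1,\quad p'(1)=-A(y_1),
$$
and let $q:=(p'+ap)/b$. The path $\theta:=(p,q)$ depends linearly on $(y_0,y_1)$
and satisfies
\begin{equation}\label{eq:path}
\theta_0=y_0,\qquad\theta_1=y_1,\qquad p'=-A(\theta).
\end{equation}
Using formula~\eqref{eq:R} also for complex processes, we set
$$
u_t:=\frac1{\sqrt2}\big(q'(t)+B(Z_t+\theta_t)-B(Z_t)\big),\qquad R:=R(u).
$$

\begin{lem}\label{lem:shift}
For every $r>0$ there is an exponential weight $m'$ such that, for
$|y_0|,|y_1|\le r$,
\begin{equation}\label{eq:cost}
\E_z\exp\int_0^1|u_t|^2\,dt\le C\,m'(z),\qquad\E_z|R|\le C\,m'(z).
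\end{equation}
If $y_0$ and $y_1$ are real, then for all bounded measurable $\varphi$,
\begin{equation}\label{eq:shift}
\E_{z+y_0}\,\varphi(Z_1)=\E_z\big[R\,\varphi(Z_1+y_1)\big].
\end{equation}
\end{lem}

\begin{proof}
We have $|u_t|^2\le C(1+V_t^4)$, so the first bound follows from~\eqref{eq:exp}
with $\kappa$ large. The second follows from the first, the Cauchy-Schwarz
inequality and the identity
$$
|R|=R(2\operatorname{Re}u)^{1/2}\,\exp\Big(\frac12\int_0^1|u_t|^2\,dt\Big).
$$
Now let $y_0,y_1$ be real. By~\eqref{eq:path}, the linearity of $A$ and the choice
of $u$, the process $Z+\theta$ starts at $z+y_0$ and solves~\eqref{eq:SDE} with
$W_t$ replaced by $W_t+\int_0^tu_s\,ds$. Girsanov's theorem applies
by~\eqref{eq:cost}, and gives~\eqref{eq:shift}.
\end{proof}

We first move the starting point.

\begin{lem}\label{lem:overlap}
For every $r>0$ there is $\delta\in(0,1)$ such that
$$
|\mu_z-\mu_{z'}|(\R^2)\le2-2\delta\qquad\text{whenever }|z|,|z'|\le r.
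$$
\end{lem}

\begin{proof}
Take $y_0=z'-z$ and $y_1=0$. By~\eqref{eq:shift} and Jensen's inequality,
$$
|\mu_z-\mu_{z'}|(\R^2)\le\E_z|R-1|=2-2\,\E_z\min(R,1)
\le2-2\exp\big(-\E_z|\log R|\big).
$$
By It\^o's isometry, $\E_z|\log R|\le1+\E_z\int_0^1u_t^2\,dt$, which is bounded
by~\eqref{eq:cost}.
\end{proof}

We then move the end point, in an imaginary direction.

\begin{lem}\label{lem:smooth}
For every $k\in\N$ and every exponential weight $m$, there is an exponential
weight $m'$ such that
$$
\|P_{s,s+1}h\|_{H^k(m)}\le C\,\|h\|_{L^1(m')}.
$$
\end{lem}

\begin{proof}
Let $s=0$, and let $m'\ge m^3$ be a weight given by Lemma~\ref{lem:shift} for
$r=3$.

\smallskip\noindent
\textit{Step 1. Decay of the Fourier transform.}
Fix $\xi\in\R^2\setminus\{0\}$. For $\zeta\in\Cc$, let $R_\zeta$ correspond to
$y_0=0$ and $y_1=\zeta\,\xi/|\xi|$. For real $\zeta$, \eqref{eq:shift} gives
\begin{equation}\label{eq:fourier}
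\E_z\,e^{-i\xi\cdot Z_1}=e^{-i\zeta|\xi|}\;\E_z\big[R_\zeta\,e^{-i\xi\cdot Z_1}\big].
\end{equation}
Since $B$ is a polynomial, $R_\zeta$ is the exponential of a polynomial in $\zeta$
with random coefficients. By Cauchy's formula on the circle $|\zeta|=3$
and~\eqref{eq:cost}, $\sup_{|\zeta|\le2}|R_\zeta|$ is integrable. The right-hand
side of~\eqref{eq:fourier} is thus holomorphic for $|\zeta|<2$, and the identity
extends to that disc. Choosing $\zeta=-i$, we find
$$
\big|\E_z\,e^{-i\xi\cdot Z_1}\big|\le C\,e^{-|\xi|}\,m'(z).
$$

\smallskip\noindent
\textit{Step 2. Conclusion.}
Let $g:=P_{0,1}h$. By Step 1, $|\hat g(\xi)|\le Ce^{-|\xi|}\|h\|_{L^1(m')}$, so $g$
is smooth and $\|g\|_{W^{2k,\infty}}\le C\|h\|_{L^1(m')}$. For a multi-index
$\beta$ with $|\beta|\le k$, integration by parts and~\eqref{eq:gain} give
$$
\int|\partial^\beta g|^2m^2\chi_n
=\Big|\int g\,\partial^\beta\big(m^2\chi_n\,\partial^\beta g\big)\Big|
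\le C\|g\|_{W^{2k,\infty}}\|g\|_{L^1(m^3)}\le C\|h\|^2_{L^1(m')},
$$
uniformly in $n$. We let $n\to\infty$.
\end{proof}

\subsection{Exponential decay}

\begin{lem}\label{lem:Harris}
There is $c>0$ such that, for all $t\ge s$ and all $h\in L^1(m_1)$ with $\int h=0$,
$$
\|P_{s,t}h\|_{L^1(m_1)}\le C\,e^{-c(t-s)}\|h\|_{L^1(m_1)}.
$$
\end{lem}

\begin{proof}
By Jensen's inequality and~\eqref{eq:exp}, there is $K_1\ge1$ such that
$$
\int m_1\,d\mu_z\le\big(Cm_1(z)\big)^{\exp(-a)}\le\tfrac14m_1(z)+K_1.
$$
Let $\delta$ be given by Lemma~\ref{lem:overlap} for the ball $\{m_1\le8K_1\}$. Put
$N:=2K_1/\delta$, $w:=N+m_1$ and $\sigma:=m_1(z)+m_1(z')$. Then
$$
\int w\,d|\mu_z-\mu_{z'}|\le N\,|\mu_z-\mu_{z'}|(\R^2)+\tfrac14\sigma+2K_1
\le2N-2K_1+\tfrac34\sigma.
$$
Indeed, if $\sigma\le8K_1$ the total variation term is at most $2N-4K_1$.
Otherwise it is at most $2N$, and $4K_1\le\sigma/2$. The right-hand side does not
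exceed $\gamma\,(w(z)+w(z'))$, where $\gamma:=\max(1-\delta/2,3/4)<1$.

By homogeneity we may assume that the positive and negative parts $h_\pm\ge0$ of
$h$ both have mass one. Then
$$
P_{0,1}h=\iint(\mu_z-\mu_{z'})\,h_+(z)\,h_-(z')\,dz\,dz',
$$
and so $\|P_{0,1}h\|_{L^1(w)}\le\gamma\|h\|_{L^1(w)}$. We iterate over intervals of
length one, and use~\eqref{eq:gain} on the remaining interval. As $w$ and $m_1$
are comparable, the lemma follows with $c=-\log\gamma$.
\end{proof}

\begin{prop}\label{prop:decay}
With the same $c$, for every exponential weight $m$, all $t\ge s$ and all
$h\in L^2(m)$ with $\int h=0$,
\begin{equation}\label{eq:decay}
\|P_{s,t}h\|_{L^2(m)}\le C\,e^{-c(t-s)}\|h\|_{L^2(m)}.
\end{equation}
\end{prop}

\begin{proof}
Let $m'$ be given by Lemma~\ref{lem:smooth} for $k=0$. Choose $T$ so large that
$(m^{1/2})^{\exp(aT)}\ge m_1$ and $m_1^{\exp(aT)}\ge m'$. If $t-s\le2T+1$, we
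use~\eqref{eq:L2}. Otherwise we use~\eqref{eq:embed} and cut $[s,t]$ into four
intervals, whose lengths are written above the arrows:
$$
L^1(m^{1/2})\xrightarrow{\ T\ }L^1(m_1)\xrightarrow{\ t-s-2T-1\ }L^1(m_1)
\xrightarrow{\ T\ }L^1(m')\xrightarrow{\ 1\ }L^2(m).
$$
The first and third maps are bounded by~\eqref{eq:gain}, and the last one by
Lemma~\ref{lem:smooth}. The second contributes the factor $Ce^{-c(t-s)}$, by
Lemma~\ref{lem:Harris}.
\end{proof}

\section{Stationary solutions and stability for small connectivity}\label{sec:stab}

\subsection{Existence of stationary solutions}

When the input is a constant $j\in\R$, the operators $P_t:=P_{0,t}$ form a
semigroup.

\begin{lem}\label{lem:frozen}
This semigroup has a unique invariant density $G_{\eps,j}\in\Pp(\R^2)$. For every
$k\in\N$ and every exponential weight $m$, the map $(\eps,j)\mapsto G_{\eps,j}$ is
bounded in $H^k(m)$ and Lipschitz in $L^2(m)$ on $[0,\eps_0]\times[-\ell,\ell]$.
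\end{lem}

\begin{proof}
Fix $g\in C_c(\R^2)\cap\Pp(\R^2)$. For $\tau\in[0,1]$, \eqref{eq:decay}
and~\eqref{eq:L2} give
$$
\|P_{t+\tau}g-P_tg\|_{L^2(m)}=\|P_t(P_\tau g-g)\|_{L^2(m)}\le Ce^{-ct}.
$$
So $P_tg$ converges in every $L^2(m)$ to an invariant density $G=G_{\eps,j}$, with
bounds that are uniform in $(\eps,j)$. Since $G=P_1G$, Lemma~\ref{lem:smooth}
gives the bound in $H^k(m)$. By~\eqref{eq:decay}, the limit does not depend on $g$.
By density, $P_tg\to G$ in $L^1$ for all $g\in\Pp(\R^2)$, which proves uniqueness.

Let $G':=G_{\eps',j'}$. Then $0=Q_\eps[j](G'-G)+\psi$, where
$$
\psi:=\partial_v\Big(\big((\eps-\eps')v+\eps'j'-\eps j\big)\,G'\Big)
$$
has zero mass. We apply~\eqref{eq:duhamel} to $G'-G$, use~\eqref{eq:decay} and let
$t\to\infty$. This gives
$\|G'-G\|_{L^2(m)}\le C\|\psi\|_{L^2(m)}\le C(|\eps-\eps'|+|j-j'|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stat}]
By Lemmas~\ref{lem:duhamel} and~\ref{lem:frozen}, the stationary solutions are the
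densities $G_{\eps,j}$ for which $\JJJ(G_{\eps,j})=j$. Since
$\int G_{\eps,j}\,Q^*_\eps[j]M=0$, inequality~\eqref{eq:lyap} yields
$$
\JJJ(G_{\eps,j})^4\le\int v^4\,G_{\eps,j}\le2K_0+2j^2,\qquad\forall\,j\in\R.
$$
The continuous function $j\mapsto\JJJ(G_{\eps,j})-j$ therefore changes sign, and so
it has a zero. All its zeros satisfy $j^4\le2K_0+2j^2$, and are thus bounded
uniformly in $\eps\le\eps_0$. As $G_{0,j}=:G_0$ does not depend on $j$, the
remaining assertions follow from Lemma~\ref{lem:frozen}.
\end{proof}

\subsection{Exponential stability of the nonlinear equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\eps_0:=1$ and $\ell:=(2C_0+2)^{1/2}$, and let $c$ be the corresponding rate
in Lemma~\ref{lem:Harris}. By Theorem~\ref{th:stat} and~\eqref{eq:decay}, both used
with the weight $m_1$, there is $K_2>0$ such that
\begin{equation}\label{eq:kernel}
|\JJJ(P_{s,t}\,\partial_vG)|\le K_2\,e^{-c(t-s)}
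\end{equation}
for all $\eps\le1$, all stationary solutions $G$ and all inputs bounded by $\ell$.
We set
$$
\eps^*:=\min\Big(1,\frac c{2K_2}\Big),\qquad\alpha^*:=-\frac c2.
$$

Let $\eps<\eps^*$, let $G$ be any stationary solution, and let $P_{s,t}$ correspond
to the input $j_t:=\JJJ(f_t)$. The difference $h:=f-G$ satisfies
$\partial_th=Q_\eps[j_t]h+\eps\JJJ(h)\,\partial_vG$. By Lemma~\ref{lem:duhamel},
\begin{equation}\label{eq:volterra}
h_t=P_{0,t}h_0+\eps\int_0^t\JJJ(h_s)\,P_{s,t}\,\partial_vG\,ds.
\end{equation}

\smallskip\noindent
\textit{Step 1. The case where $|j_t|\le\ell$ for all $t$.}
We apply $\JJJ$ to~\eqref{eq:volterra}. By~\eqref{eq:decay} and~\eqref{eq:kernel},
$$
e^{ct}|\JJJ(h_t)|\le C\|h_0\|_{L^2(m)}+\frac c2\int_0^te^{cs}|\JJJ(h_s)|\,ds.
$$
Gronwall's lemma gives $|\JJJ(h_t)|\le Ce^{-ct/2}\|h_0\|_{L^2(m)}$. We insert this
in~\eqref{eq:volterra} and use~\eqref{eq:decay} again:
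$$
\|h_t\|_{L^2(m)}\le C\Big(e^{-ct}+\int_0^te^{-c(t-s)}e^{-cs/2}\,ds\Big)\|h_0\|_{L^2(m)}
\le Ce^{-ct/2}\|h_0\|_{L^2(m)}.
$$

\smallskip\noindent
\textit{Step 2. The general case.}
By~\eqref{eq:moment}, we have $|j_t|\le\ell$ for
$t\ge t_0:=a^{-1}\log\|f_0\|_{L^1(M)}$. Also by~\eqref{eq:moment}, the whole input
is bounded in terms of $\|f_0\|_{L^1(M)}$. We use~\eqref{eq:L2} with this larger
bound in~\eqref{eq:volterra}, and Gronwall's lemma gives
$\|h_t\|_{L^2(m)}\le C\|h_0\|_{L^2(m)}$ on $[0,t_0]$. Step 1 applies from time
$t_0$ on, and~\eqref{eq:main} follows.

\smallskip\noindent
\textit{Step 3. Uniqueness.}
Any stationary solution $G'$ belongs to $L^2(m)$, by Theorem~\ref{th:stat}. Taking
$f_0=G'$ in~\eqref{eq:main} and letting $t\to\infty$ shows that $G'=G$.
\end{proof}

\section{Beyond the weak coupling regime}\label{sec:beyond}

The smallness of the connectivity was used only through the inequality
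$\eps K_2\le c/2$. Proposition~\ref{prop:decay} holds for every $\eps$, so a
population with a prescribed mean voltage always forgets its initial state. Any
loss of uniqueness or stability, such as the multiple equilibria and oscillations
reported in the simulations of~\cite[Section 6]{MQT}, must therefore come from the
scalar feedback in~\eqref{eq:volterra}. Our threshold $\eps^*$ can be computed from
the proof, but we do not expect it to be sharp. Locating the true threshold would
require finer information on the kernel $\JJJ(P_{s,t}\,\partial_vG)$ than the
bound~\eqref{eq:kernel}.

\begin{thebibliography}{99}

\bibitem{ATW}
{\sc M. Arnaudon, A. Thalmaier, and F.-Y. Wang},
Harnack inequality and heat kernel estimates on manifolds with curvature
unbounded below.
{\em Bull. Sci. Math. 130} (2006), 223--233.

\bibitem{BH}
{\sc J. Bretagnolle and C. Huber},
Estimation des densit\'es: risque minimax.
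{\em Z. Wahrsch. Verw. Gebiete 47} (1979), 119--137.

\bibitem{Cao}
{\sc C. Cao},
The kinetic Fokker-Planck equation with general force.
{\em J. Evol. Equ. 21} (2021); arXiv:1905.05994.

\bibitem{CLB}
{\sc L. Colombani and P. Le Bris},
Propagation of chaos in mean field networks of FitzHugh-Nagumo neurons.
{\em Math. Neurosci. Appl. 3} (2023), paper no.~3; arXiv:2206.13291.

\bibitem{CTV}
{\sc Q. Cormier, E. Tanr\'e, and R. Veltz},
Long time behavior of a mean-field model of interacting neurons.
{\em Stochastic Process. Appl. 130} (2020); arXiv:1810.08562.

\bibitem{DL}
{\sc R. J. DiPerna and P.-L. Lions},
Ordinary differential equations, transport theory and Sobolev spaces.
{\em Invent. Math. 98} (1989), 511--547.

\bibitem{Fi}
{\sc R. FitzHugh},
Impulses and physiological states in theoretical models of nerve membrane.
{\em Biophys. J. 1} (1961), 445--466.

\bibitem{GW}
{\sc A. Guillin and F.-Y. Wang},
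Degenerate Fokker-Planck equations: Bismut formula, gradient estimate and
Harnack inequality.
{\em J. Differential Equations 253} (2012), 20--40.

\bibitem{HM}
{\sc M. Hairer and J. C. Mattingly},
Yet another look at Harris' ergodic theorem for Markov chains.
In {\em Seminar on Stochastic Analysis, Random Fields and Applications VI},
Progr. Probab. 63, Birkh\"auser, 2011, 109--117.

\bibitem{HWX}
{\sc S. Hua, T. Wang, and L. Xie},
Long-time behavior of McKean-Vlasov stochastic systems with singular
coefficients.
Preprint, 2026, arXiv:2609.27267.

\bibitem{KS}
{\sc I. Karatzas and S. E. Shreve},
{\em Brownian Motion and Stochastic Calculus}, second edition.
Springer, 1991.

\bibitem{MQT}
{\sc S. Mischler, C. Qui\~ninao, and J. Touboul},
On a kinetic FitzHugh-Nagumo model of neuronal network.
{\em Comm. Math. Phys. 342} (2016), 1001--1042.
We follow the statements and numbering of arXiv:1503.00492.

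\bibitem{NAY}
{\sc J. Nagumo, S. Arimoto, and S. Yoshizawa},
An active pulse transmission line simulating nerve axon.
{\em Proc. IRE 50} (1962), 2061--2070.

\bibitem{Wang}
{\sc F.-Y. Wang},
Integration by parts formula and shift Harnack inequality for stochastic
equations.
{\em Ann. Probab. 42} (2014), 994--1019.

\end{thebibliography}

\end{document}
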